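# Furstenberg's measure problem in positive characteristic: lightly mixing counterexamples and rigidity under mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ledrappier's three-dot system is the standard analogue in characteristic $p$ of the ×2, ×3 action on the circle. We show that it has a continuum of fully supported invariant measures, different from Haar measure, for which the whole $\mathbb Z^2$-action is lightly mixing. In particular, every non-trivial shift is weakly mixing for them. Non-algebraic lightly mixing measures exist for every mixing expansive algebraic $\mathbb Z^d$-action on a non-trivial zero-dimensional group. In the other direction, for higher-rank actions attached to global function fields, an invariant measure is algebraic as soon as one element of the action is mixing of all orders. No entropy hypothesis is needed for this.

## 1. Introduction

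### The problem and previous results

For an irreducible $f=\sum c_nu^n\in\mathbb F_p[u_1^{\pm1},u_2^{\pm1}]$ with two-dimensional Newton polygon, let
$$X_f=\Big\{y\in\mathbb F_p^{\mathbb Z^2}:\ \sum_n c_ny_{n+n'}=0\text{ for all }n'\Big\},$$
with shifts $T_n$. Ledrappier's system [Le] is the case $p=2$, $f=1+u_1+u_2$.

The Frobenius identity $f(u)^{p^j}=f(u^{p^j})$ prevents Haar measure on $X_f$ from being mixing of all orders. Einsiedler and Ward [EW] studied the resulting non-mixing sequences through valuations attached to the faces of the Newton polygon. Their conjecture on the order of mixing was proved by Masser [Ma].

The main remaining question about these systems is the analogue of Furstenberg's ×2, ×3 problem: is Haar measure essentially the only invariant measure? See [Bo, §14], and [RY], [Ta] for recent accounts. The following was known.

* **Other measures exist.** Kitchens and Schmidt [KS] and Einsiedler [E1] built non-atomic invariant measures from subgroups invariant under proper sublattices of $\mathbb Z^2$. Rowland and Yassawi [RY] built further examples from constant-length substitutions. These constructions rest on a periodic hierarchy, so the question is naturally asked for totally ergodic or weakly mixing measures.
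* **Positive entropy gives rigidity.** Host, Maass and Martínez [HMM] proved an analogue of Rudolph's theorem [Ru]: an invariant measure on Ledrappier's system that is ergodic and of positive entropy for the horizontal shift is Haar measure. See [E2], [Sa], [Ta] for extensions.
* **Mixing adapted to $f$ gives rigidity.** The Frobenius identity forces a measure to be algebraic if it is multiply mixing along a suitable shape read off from $f$ [Sc, §29]. For Ledrappier's system this covers mixing of the horizontal shift; see also [Si].

To my knowledge, no non-atomic totally ergodic measure other than Haar measure was known on Ledrappier's system. We construct such measures, with much stronger mixing properties, and prove a complementary rigidity theorem.

### Results

A probability-preserving action of a countably infinite group $\Gamma$ is **lightly mixing** if
$$\liminf_{\gamma\to\infty}\mu(A\cap\gamma^{-1}B)>0\qquad\text{whenever }\mu(A)\mu(B)>0 .$$
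Taking $B=A^c$ shows that there are no non-trivial rigid sets. So every element of infinite order is mildly mixing, hence weakly mixing and totally ergodic.

Throughout, $K$ is a finitely generated field of characteristic $p$, and $\Gamma\subset K^\times$ is an infinite finitely generated group. We let $M\subset K$ be a non-zero finitely generated module over the subring $\mathbb F_p[\Gamma]$. The group $\Gamma$ acts on the compact dual $\widehat M$ by $(\gamma\chi)(x)=\chi(\gamma x)$. We write $\hat\mu(x)=\int\chi(x)\,d\mu(\chi)$. A measure is **algebraic** if it is the Haar measure of a coset of a closed subgroup.

This setting includes $X_f$, with $M=\mathbb F_p[u_1^{\pm1},u_2^{\pm1}]/(f)$. It also includes the natural extension of multiplication by two non-constant polynomials $a,b$ on $\mathbb F_q((1/T))/\mathbb F_q[T]$, with $M=\mathbb F_q[T,1/ab]$.

**Theorem A.** *There are $\Gamma$-invariant probability measures $\mu_s$, $s>0$, on $\widehat M$ such that:*

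1. *each $\mu_s$ is lightly mixing and has full support;*
2. *$\hat\mu_s(x)=e^{-s\Psi(x)}$, where $0<\Psi(x)<\infty$ for every $x\ne0$.*

*Moreover, let $t\in\Gamma$ have infinite order, let $x_0\in M\setminus\{0\}$, and let $a(N)>0$ with $a(N)=o(N)$. Then the family can be chosen so that, for every $s$,*

3. *the Shannon entropy of $(\chi(t^jx_0))_{0\le j<N}$ under $\mu_s$, divided by $a(N)$, tends to infinity.*

The $\mu_s$ are therefore non-atomic, non-algebraic and pairwise singular. They converge to $\delta_0$ as $s\to0$ and to Haar measure as $s\to\infty$. By (3), positive entropy in the theorem of [HMM] cannot be replaced by any sublinear lower bound on entropy growth, even under light mixing.

**Corollary 1.** *Every mixing expansive $\mathbb Z^d$-action by automorphisms of a non-trivial zero-dimensional compact abelian group has a continuum of non-algebraic lightly mixing invariant measures.*

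**Theorem B.** *Suppose that $K$ has transcendence degree one and that $\Gamma$ has rank at least two. Let $\mu$ be a $\Gamma$-invariant probability measure on $\widehat M$. If one element $t\in\Gamma$ of infinite order is mixing of all orders for $\mu$, then $\mu$ is the Haar measure of a coset of a closed $\Gamma$-invariant subgroup.*

The element $t$ is arbitrary and need not be related to any non-mixing shape. By the recently announced solution of Rokhlin's problem [OA], "mixing of all orders" can be replaced here by "mixing". None of our proofs uses [OA].

**Corollary 2.** *On every $X_f$, a non-atomic invariant measure for which a single $T_n$, $n\neq 0$, is mixing of all orders is Haar measure. There is a continuum of other non-atomic invariant measures for which the whole $\mathbb Z^2$-action is lightly mixing.*

For Ledrappier's system, light mixing cannot even be improved to partial mixing. Suppose that
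$$\liminf_{j\to\infty}\mu(A\cap T_{je_1}^{-1}B)\ge\beta\mu(A)\mu(B)$$
for some $\beta>0$ and all $A,B$. Since $y+T_{2^je_1}y=T_{2^je_2}y$, we get $\mu\ge\beta\,\mu*\mu$. Ergodicity gives $\mu*\mu=\mu$, so $\mu$ is algebraic.

### Method

The measures in Theorem A are laws of sums of a Poisson cloud of sparse configurations. Section 2 gives a criterion for such a sum to be lightly mixing. It uses Poisson joinings, as in the ergodic theory of infinitely divisible processes [Ro]. Sections 3 and 4 construct the intensity of the cloud as an eigenmeasure of an operator built from Frobenius. Two familiar ideas enter: the contracting property of Cartier operators [An], and the Frobenius splitting argument behind strong $F$-regularity [HH].

For Theorem B we dilate the measure by Frobenius. Mixing makes one row of the limit measure an independent process, and entropy methods can then be applied to the limit. Those methods are adapted from Rudolph [Ru] and Einsiedler–Lindenstrauss [EL], using the valuations of [EW].

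## 2. Poisson sums

Let a countably infinite group $G$ act by automorphisms on a compact metrizable zero-dimensional abelian group $Y$.

A **Lévy measure** is a Borel measure on $Y\setminus\{0\}$ that is finite on compact sets. Convergence of Lévy measures means convergence on each compact open subset of $Y\setminus\{0\}$. When we push a Lévy measure forward by a continuous homomorphism, we discard the mass at $0$. The result is again a Lévy measure.

A Poisson process whose intensity is a Lévy measure $m$ has finitely many points outside each open subgroup. So the sum of its points converges. Call the law of this sum $\operatorname{Poi}(m)$. For a character $\phi$ of $Y$,
$$\int\phi\,d\operatorname{Poi}(m)=\exp\int(\phi-1)\,dm. \tag{2.1}$$
Hence $\operatorname{Poi}$ is continuous, commutes with continuous homomorphisms, and turns sums into convolutions.

Call a $G$-invariant Lévy measure $m$ **porous** if there is $\delta\in(0,1]$ such that
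$$\liminf_{\gamma\to\infty}m\{y\in A:\gamma y\in U\}\ge\delta\,m(A) \tag{2.2}$$
for every compact open $A\subset Y\setminus\{0\}$ and every open subgroup $U$.

**Proposition 2.1.** *If a Lévy measure $m$ is a finite or countable sum of porous measures, then $\mu=\operatorname{Poi}(m)$ is invariant and lightly mixing.*

*Proof.* Invariance is clear. Write $m=\sum m_i$, where $m_i$ is porous with constant $\delta_i$, and put $m'=\sum\delta_im_i$. Then $m\ll m'$.

We first show that
$$\operatorname{Poi}(\nu+m')\ll\operatorname{Poi}(m')\quad\text{for every finite measure }\nu\ll m'. \tag{2.3}$$
Let $\omega$ be a Poisson process of intensity $m'$, with sum $\Sigma\omega$. If $\operatorname{Poi}(m')(E)=0$, the Mecke formula [LP, Theorem 4.1] gives
$$\int\operatorname{Poi}(m')(E-y)\,dm'(y)=\mathbb E\sum_{y\in\omega}1_E(\Sigma\omega)=0 .$$
So $\nu*\operatorname{Poi}(m')\ll\operatorname{Poi}(m')$. Iterating, and using $\operatorname{Poi}(\nu)=e^{-\|\nu\|}\sum_j\nu^{*j}/j!$, gives (2.3).

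Now let $\mu(A)\mu(B)>0$ and $\gamma_n\to\infty$. It suffices to find a subsequence along which $\mu(A\cap\gamma_n^{-1}B)$ has a positive limit.

Let $\Lambda_n$ be the image of $m$ under $y\mapsto(y,\gamma_ny)$. Both of its marginals are $m$. Along a subsequence, $\Lambda_n$ therefore converges to a Lévy measure $\Lambda$ on $Y^2$, again with marginals $m$. Then $\operatorname{Poi}(\Lambda_n)\to\operatorname{Poi}(\Lambda)$. All these probability measures have marginals $\mu$, so approximating $A$ and $B$ by clopen sets gives
$$\mu(A\cap\gamma_n^{-1}B)\to\operatorname{Poi}(\Lambda)(A\times B).$$

Apply (2.2) to each $m_i$ along $\gamma_n$ and along $\gamma_n^{-1}$, and let $U$ decrease to $\{0\}$. This gives
$$\Lambda=\Lambda'+m'\otimes\delta_0+\delta_0\otimes m'\qquad\text{with }\Lambda'\ge0 .$$
Thus $\operatorname{Poi}(\Lambda)$ is the law of $(y,z)=\Sigma\omega+(\eta,\zeta)$, where $\omega,\eta,\zeta$ are independent, $\omega$ is now Poisson of intensity $\Lambda'$, and $\eta,\zeta$ have law $\operatorname{Poi}(m')$.

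For an open subgroup $U$, let $\omega_U$ be the part of $\omega$ in $U\times U$, and let $(y_U,z_U)$ be its sum. Let $(y',z')$ be the sum of the finitely many other points. As $U$ decreases to $\{0\}$, Kolmogorov's zero-one law and reverse martingale convergence give
$$\mathbb P(y\in A\mid\omega_U)\to\mu(A),\qquad \mathbb P(z\in B\mid\omega_U)\to\mu(B).$$
Fix $U$ such that both conditional probabilities are positive on an event of positive probability.

By (2.3), the laws of $y'+\eta$ and $z'+\zeta$ are absolutely continuous with respect to $\operatorname{Poi}(m')$. So on the same event,
$$\mathbb P(y_U+\eta\in A\mid\omega_U)\cdot\mathbb P(z_U+\zeta\in B\mid\omega_U)>0 .$$
The variables $\omega_U,\eta,\zeta,(y',z')$ are independent, and $(y',z')=0$ with positive probability. Hence $\mathbb P(y\in A,\ z\in B)>0$. ∎

**Illustration: Sierpiński gaskets.** The following example shows what a porous measure looks like. It is not used in the proofs. Let
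$$S_j=\Big\{-\sum_{i<j}2^id_i:\ d_i\in\{0,e_1,e_2\}\Big\}.$$
This is Pascal's triangle modulo 2. It has $3^j$ points, and $1_{S_j}$ violates the three-dot rule at only three sites.

Let $N_j(A)$ count the occurrences in $1_{S_j}$ of a non-zero finite pattern $A$. The three copies of $S_j$ in $S_{j+1}$ approach each other only near their corners, so $N_{j+1}(A)=3N_j(A)+O_A(1)$. Therefore $m(A)=\lim3^{-j}N_j(A)$ defines an invariant Lévy measure on Ledrappier's system.

Porosity comes from the holes. A vector $n$ of size about $2^j$ points into the central hole of $S_{j+C}$ across one of its three sides, at an angle bounded below. For a suitable constant $C$, it carries the copy of $S_{j-C}$ at the middle of that side deep into the hole. This gives (2.2) with $\delta=3^{-2C}$.

The measure $\operatorname{Poi}(sm)$ is the law of a sum modulo 2 of randomly scattered infinite gaskets. Its density of ones is $(1-e^{-2s})/2$.

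For general $K$ and $\Gamma$ no such pattern is given, and the holes have to be constructed.

## 3. Cartier maps

Let $k$ be the algebraic closure of $\mathbb F_p$ in $K$. It is finite; put $q_0=|k|$. In Sections 3–5, $q$ denotes a positive power of $q_0$, and $K^q$, $R^q$ denote sets of $q$th powers. We have $\bigcap_qK^q=k$, since a finitely generated field cannot contain all $p$-power roots of a transcendental element.

We first enlarge $\Gamma$ and $M$. There are $u_1,\dots,u_d\in K^\times$, not necessarily independent, such that $G=\langle u_1,\dots,u_d\rangle$ and $R=k[u_1^{\pm1},\dots,u_d^{\pm1}]$ satisfy:

* $G\supset\Gamma\cup k^\times$, $R\supset M$, and $K$ is the fraction field of $R$;
* $R$ is free over $R^{q_0}$, with a basis $b_1=1,b_2,\dots,b_\ell$.

Indeed, take a ring $R_0$ of this form with the first property. Choose a basis $b_1=1,\dots,b_\ell\in R_0$ of $K$ over $K^{q_0}$. As $R_0$ is finite over $R_0^{q_0}$, some non-zero $z\in R_0$ has $z^{q_0}R_0\subset\bigoplus R_0^{q_0}b_i$. Add $z$ to the list of the $u_i$.

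For real $r\ge0$, let $B_r$ be the $k$-span of the $u^n$ with $\|n\|_\infty\le r$.

A **Cartier map of modulus $q$** is an additive map $\kappa:R\to R$ with $\kappa(z^qx)=z\kappa(x)$ for all $z,x\in R$. Such a map is $k$-linear. It has **radius at most $c$** if
$$\kappa(B_r)\subset B_{r/q+c}\qquad\text{for all }r\ge0 .$$
Every Cartier map has finite radius. To see this, write $n=qn'+a$ with $\|n'\|_\infty\le\|n\|_\infty/q$ and $\|a\|_\infty<q$, so that $\kappa(u^n)=u^{n'}\kappa(u^a)$. If $\kappa,\kappa'$ have moduli $q,q'$ and radii at most $c,c'$, then $\kappa'\kappa$ has modulus $qq'$ and radius at most $c/q'+c'$.

The expansion $x=\sum_iC_i(x)^{q_0}b_i$ defines Cartier maps $C_1,\dots,C_\ell$ of modulus $q_0$. The map $C_1$ is the identity on $k$. Let $c_0$ bound the radii of the $C_i$, and fix
$$c=2c_0+1 .$$

**Lemma 3.1.** *Let $V\subset R$ be a finite-dimensional $k$-subspace. Every linear functional $\xi:V\to k$ is the restriction of a Cartier map of radius at most $c$.*

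The essential point is that $c$ does not depend on $V$.

*Proof.* Let $x_1,\dots,x_n$ be a basis of $V$.

*The $x_i$ are independent over $K^q$ for large $q$.* Consider the $K$-span in $K^n$ of the relations among the $x_i$ with coefficients in $K^q$. These spaces decrease with $q$, so they stabilize. The reduced echelon basis of the stable space has entries in every $K^q$, hence in $k$. Its vectors are relations among the $x_i$, so the space is zero.

It follows that for each $i$ there is a $K^q$-linear map $K\to K^q$ that is non-zero at $x_i$ and zero at the other $x_j$. Take $q$th roots of its values and multiply by a common denominator, which exists because $R$ is finite over $R^q$. This gives a Cartier map $\kappa_i$ with $\kappa_i(x_i)\ne0$ and $\kappa_i(x_j)=0$ for $j\ne i$.

*Every non-zero $z\in R$ is sent to $1$ by some Cartier map.* The values at $z$ of the maps of modulus $q$ form an ideal $I_q$, and $I_{q_0}\ne0$. The expansion $x=\sum C_i(x)^{q_0}b_i$ shows that $I_q\subset I_{qq_0}\cdot I_{qq_0}$. So these ideals increase, and they stabilize at a non-zero ideal $I$ with $I=I\cdot I$. In a Noetherian domain this forces $I=R$.

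After composing, we may therefore assume $\kappa_i(x_j)=\delta_{ij}$. After composing further with powers of $C_1$, we may assume that the $\kappa_i$ have a common modulus. Then $\kappa=\sum\xi(x_i)\kappa_i$ extends $\xi$, and so does $C_1^j\kappa$ for every $j$. If $\kappa$ has radius at most $c'$, then $C_1^j\kappa$ has radius at most $c'q_0^{-j}+2c_0$. This is at most $c$ for large $j$. ∎

## 4. Porous measures

Let $Y=\operatorname{Hom}_k(R,k)$. Fixing a non-trivial additive character of $k$ identifies $Y$ with $\widehat R$. The ring $R$, and hence the group $G$, acts by $(gy)(x)=y(gx)$.

For a finite-dimensional $V\subset R$, put $[V]=\{y:y|_V\ne0\}$. The compact open sets $[B_r]$ exhaust $Y\setminus\{0\}$. Every $G$-invariant measure $m$ satisfies
$$m[B_r]\le(2r+1)^d\,m\{y(1)\ne0\}. \tag{4.1}$$

**Proposition 4.1.** *There is a porous Lévy measure $m$ on $Y$ such that $\psi(x):=m\{y(x)\ne0\}$ is positive for every non-zero $x\in R$.*

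*Proof.* **Step 1: a finite family of Cartier maps.** Put $W=B_{2c+5}$. For $\gamma\in G$ let $|\gamma|=\min\{\|n\|_\infty:u^n=\gamma\}$. Since $W$ is a finite subset of a field, there is $r_0\ge1$ such that $W\cap\gamma W=0$ whenever $|\gamma|\ge r_0$.

Choose the following Cartier maps of radius at most $c$, using Lemma 3.1 for (b) and (c).

* (a) The maps $C_1,\dots,C_\ell$.
* (b) For each non-zero $\xi\in W^*$, a map $\kappa_\xi$ equal to $\xi$ on $W$. Let $Q_1$ be the largest modulus of these maps.
* (c) For each non-zero $\xi\in W^*$ and each $\gamma$ with $r_0\le|\gamma|\le Q_1(r_0+1)$, a map $\kappa_{\xi,\gamma}$ equal to $\xi$ on $W$ and to $0$ on $\gamma W$.

Let $Q$ be the largest modulus in the whole family. A **step** is a map $\sigma(x)=\kappa(u^ax)$, where $\kappa$ belongs to the family, $q$ is its modulus, and $a\in\{0,\dots,q-1\}^d$. Sums over steps run over all such pairs $(\kappa,a)$.

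Given a step $\sigma$ and $\gamma\in G$, write $\gamma=u^n$ with $\|n\|_\infty=|\gamma|$. Write $n=qn'+a'$ as in Section 3, and put $\gamma_\sigma=u^{n'}$. Then $\sigma(\gamma x)=\gamma_\sigma\kappa(u^{a+a'}x)$ and $\gamma=\gamma_\sigma^qu^{a'}$. Consequently
$$\sigma(\gamma B_r)\subset\gamma_\sigma B_{r/2+c+2},\qquad |\gamma|/q-1\le|\gamma_\sigma|\le|\gamma|/q. \tag{4.2}$$
In particular, $\sigma W\subset W$ and $\sigma(\gamma W)\subset\gamma_\sigma W$. Any composition of $j$ steps maps $B_r$ into $W$ once $2^j\ge r$.

**Step 2: an eigenmeasure.** For $A\subset Y\setminus\{0\}$ put $A^\sigma=\{y:y\circ\sigma\in A\}$. Define
$$(Pm)(A)=\sum_\sigma m(A^\sigma).$$
This is a continuous operator on Lévy measures.

It preserves $G$-invariance. Indeed, for invariant $m$ the image of $m$ under $y\mapsto y\circ\kappa(u^a\,\cdot)$ depends only on $a$ modulo $q$, and $G$ permutes these images. Also $(Pm)\{y(1)\ne0\}\ge m\{y(1)\ne0\}$, because $C_1(1)=1$.

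The invariant Lévy measures with $m\{y(1)\ne0\}=1$ form a convex set. It is compact by (4.1), and it contains a multiple of Haar measure. Apply the Schauder–Tychonoff theorem to $m\mapsto Pm/(Pm)\{y(1)\ne0\}$. We obtain $m$ in this set and $\lambda\ge1$ with
$$\lambda\,m(A)=\sum_\sigma m(A^\sigma)\qquad\text{for all Borel }A\subset Y\setminus\{0\}. \tag{4.3}$$
In particular,
$$\psi(x)\ge\lambda^{-1}\psi(\sigma x)\qquad\text{for every step }\sigma. \tag{4.4}$$

If $x\ne0$, then some $C_i(x)\neq 0$. So a sequence of steps takes $x$ to a non-zero element of $W$, and a suitable $\kappa_\xi$ then takes it to $1$. By (4.4), $\psi(x)>0$.

Since $k^\times\subset G$, we also have $m\{y(1)=1\}>0$.

**Step 3: porosity for the window $W$.** For non-zero $\xi\in W^*$ and $\gamma\in G$ put
$$A_\xi=\{y:y|_W=\xi\},\qquad Z_\gamma=\{y:y|_{\gamma W}=0\}.$$

We first show, by induction on $|\gamma|$, that $m(A_\xi\cap Z_\gamma)>0$ for all non-zero $\xi$ and all $|\gamma|\ge r_0$.

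* If $|\gamma|\le Q_1(r_0+1)$, take $\sigma=\kappa_{\xi,\gamma}$. Then $(A_\xi\cap Z_\gamma)^\sigma$ contains $\{y(1)=1\}$, which has positive measure.
* Otherwise take $\sigma=\kappa_\xi$. Then $(A_\xi\cap Z_\gamma)^\sigma$ contains $\{y(1)=1\}\cap Z_{\gamma_\sigma}$. This has positive measure by induction, because $1\in W$ and $r_0\le|\gamma_\sigma|<|\gamma|$.

In both cases (4.3) gives the claim.

There is therefore $\delta\in(0,1]$ such that
$$m(A\cap Z_\gamma)\ge\delta\,m(A)\quad\text{for every union }A\text{ of sets }A_\xi, \tag{4.5}$$
for each of the finitely many $\gamma$ with $r_0\le|\gamma|\le Q(r_0+1)$.

The same $\delta$ works for all $|\gamma|\ge r_0$, by a second induction. If $|\gamma|>Q(r_0+1)$, then $r_0\le|\gamma_\sigma|<|\gamma|$ for every step $\sigma$. Each $A^\sigma$ is again a union, possibly empty, of sets $A_\xi$. Hence
$$\lambda\,m(A\cap Z_\gamma)\ge\sum_\sigma m(A^\sigma\cap Z_{\gamma_\sigma})\ge\delta\sum_\sigma m(A^\sigma)=\delta\lambda\,m(A).$$

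**Step 4: porosity in general.** Let $A\subset Y\setminus\{0\}$ be compact open and let $U$ be an open subgroup. Choose $r$ such that membership of $A$ depends only on $y|_{B_r}$, and such that $y|_{B_r}=0$ implies $y\in U$. Fix $j$ with $2^j\ge r$.

For each composition $\tau$ of $j$ steps, $A^\tau$ is a union of sets $A_\xi$. By (4.2), $\tau(\gamma B_r)\subset\gamma_\tau W$ for some $\gamma_\tau\in G$, and $|\gamma_\tau|\ge r_0$ once $|\gamma|$ is large. Iterating (4.3) and applying (4.5), we get for large $|\gamma|$
$$\lambda^jm\{y\in A:\gamma y\in U\}\ge\sum_\tau m(A^\tau\cap Z_{\gamma_\tau})\ge\delta\lambda^jm(A).$$
This is (2.2). ∎

The next lemma thickens the configurations so that they look uniformly random in a prescribed window. It is needed only for part (3) of Theorem A.

**Lemma 4.2.** *For every non-zero finite-dimensional $V\subset R$ there is a porous Lévy measure $m_V$ with*
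$$m_V\{y(1)\ne0\}\le2,\qquad m_V\{y|_V=\xi\}\ge|V|^{-1}\quad\text{for all non-zero }\xi\in V^* .$$

*Proof.* Keep $m$, $\psi$ and $\lambda$ from the previous proof. Let $h$ be the product of the non-zero elements of $V$. Choose $r$ with $h/x\in B_r$ for every non-zero $x\in V$. For $J=q_0^i$ put
$$U_j=h^jB_{(J-j)r},\qquad 0\le j\le J .$$
Then $U_{j+1}\subset xU_j$ for every non-zero $x\in V$.

By (4.1), $m[U_0]\le(2Jr+1)^d$. Since $C_1^i(h^J)=h$, (4.4) gives $m[U_J]=\psi(h^J)\ge\lambda^{-i}\psi(h)$. Thus $m[U_0]/m[U_J]$ grows at most polynomially in $J$. For large $J$ it is less than $2^J$, so some $j<J$ satisfies $m[U_j]\le2m[U_{j+1}]$. Define
$$m_V=\frac1{m[U_{j+1}]\,|U_j|}\sum_{g\in U_j}g_*m .$$

Each $g$ acts as a continuous endomorphism commuting with $G$. So (2.2) passes to $g_*m$ with the same $\delta$, and $m_V$ is porous.

If $(gy)(1)\ne0$ with $g\in U_j$, then $y\in[U_j]$. This gives the first inequality.

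If $y\in[U_{j+1}]$, then $y$ is non-zero on $xU_j$ for every non-zero $x\in V$. So the linear map $U_j\to V^*$, $g\mapsto(gy)|_V$, is onto. This gives the second inequality. ∎

## 5. Proofs of Theorem A and Corollary 1

*Proof of Theorem A.* The restriction map $\widehat R\to\widehat M$ is onto and $\Gamma$-equivariant, and all three properties pass to the image. So it suffices to work on $Y=\widehat R$ with the group $G$.

Choose $N_1<N_2<\cdots$ such that $a(N)\le4^{-i}N$ for $N\ge N_i$. Let $V_i$ be the $k$-span of the $t^jx_0$ with $0\le j<N_{i+1}$. These elements are independent, because $t$ is transcendental over $k$. With $m$ from Proposition 4.1, put
$$\tilde m=m+\sum_{i\ge1}2^{-i}m_{V_i},\qquad \mu_s=\operatorname{Poi}(s\tilde m).$$
We have $\tilde m\{y(1)\ne0\}\le3$, so $\tilde m$ is a Lévy measure by (4.1). By Proposition 2.1, $\mu_s$ is invariant and lightly mixing.

Since $\tilde m$ is $k^\times$-invariant, (2.1) gives (2) with
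$$\Psi(x)=\frac{q_0}{q_0-1}\,\tilde m\{y(x)\ne0\}.$$

For finite-dimensional $V\subset R$, the law of $y|_V$ under $\mu_s$ is compound Poisson. It charges every element of the subgroup of $V^*$ generated by the patterns of positive $\tilde m$-measure. This subgroup is a $k$-subspace, and no non-zero $x\in V$ annihilates it. So it is all of $V^*$, and $\mu_s$ has full support.

Finally, let $N_i\le N\le N_{i+1}$ and put $\varepsilon=s2^{-i}$. By Lemma 4.2, the law of $y|_{V_i}$ has the convolution factor
$$e^{-\varepsilon}\delta_0+(1-e^{-\varepsilon})\operatorname{Unif}(V_i^*).$$
Entropy is concave and does not decrease under convolution. So the entropy in (3) is at least $(1-e^{-\varepsilon})N\log p$. Its ratio to $a(N)$ is at least $(1-e^{-s2^{-i}})4^i\log p$, which tends to infinity. ∎

*Proof of Corollary 1.* Let $X$ be the group. By expansiveness, $\widehat X$ is a finitely generated module over $D=\mathbb Z[u_1^{\pm1},\dots,u_d^{\pm1}]$ [Sc, Ch. II]. It is a torsion group, because $X$ is zero-dimensional.

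Let $\mathfrak p$ be an associated prime of $\widehat X$, and let $K$ be the fraction field of $D/\mathfrak p$. This field has positive characteristic. Mixing implies that no $u^n$ with $n\ne0$ fixes a non-zero character. Hence $\mathbb Z^d$ embeds in $K^\times$.

By Nakayama's lemma, $\widehat X\otimes_DK\ne0$. So there is a non-zero module homomorphism $\widehat X\to K$. If $M$ is its image, then $\widehat M$ is a closed invariant subgroup of $X$. Apply Theorem A. The resulting measures are not algebraic, since the Fourier coefficients of an algebraic measure have modulus $0$ or $1$. ∎

## 6. Proofs of Theorem B and Corollary 2

Now $K$ is a global function field, with constant field $k$ and genus $g$, and $\Gamma$ has rank at least two.

Let $S$ be the finite set of places at which some element of $\Gamma$ is not a unit. Let $O$ be the ring of $S$-integers. For $v\in S$ write $-v|_\Gamma=e_vw_v$, where $e_v\ge1$ and $w_v:\Gamma\to\mathbb Z$ is onto. Let $\mathcal N=\{w_v:v\in S\}$. For $X_f$, these are the outward normals to the faces of the Newton polygon, as in [EW].

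For $w\in\mathcal N$ and $i\in\mathbb Z$ put
$$E_w=\sum_{w_v=w}e_v\,v,\qquad l_w=\deg E_w,\qquad O^w_i=\{x\in O:\ v(x)\ge-ie_v\text{ whenever }w_v=w\}.$$
For $j\in\mathbb Z^{\mathcal N}$, let $L(j)$ be the Riemann–Roch space of the divisor $\sum j_wE_w$, and let $\deg j=\sum j_wl_w$. Write $1_w$ for the coordinate vectors and $\mathbf w(\gamma)=(w(\gamma))_{w\in\mathcal N}$. Then
$$\gamma O_i^w=O^w_{i+w(\gamma)},\qquad \gamma L(j)=L(j+\mathbf w(\gamma)),\qquad\deg\mathbf w(\gamma)=0 .$$
If $\gamma$ has infinite order, then $\deg\gamma:=\deg\mathbf w(\gamma)^+$ is positive, where $+$ denotes the coordinatewise positive part.

The Riemann–Roch theorem gives $\dim_kL(j)=\deg j+1-g$ when $\deg j>2g-2$. Also $\dim_kO^w_i/O^w_{i-J}\le Jl_w$ for $J\ge0$. Counting dimensions gives two facts.

* **(R1)** If $\deg\min(j,j')>2g-2$, then $L(j)+L(j')=L(\max(j,j'))$.
* **(R2)** If $\deg j-Jl_w>2g-2$, then $L(j)$ maps onto $O^w_{j_w}/O^w_{j_w-J}$.

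**Proposition 6.1.** *Let $\nu$ be a $\Gamma$-invariant probability measure on $\widehat O$, not necessarily ergodic. All elements of $\Gamma$ of infinite order have the same Pinsker algebra $\Pi$. For every $x\in O$,*
$$\big|\mathbb E_\nu[\chi(x)\mid\Pi]\big|\in\{0,1\}\quad\text{almost surely.}$$

*Proof.* We identify a subgroup $U\subset O$ with the σ-algebra generated by the functions $\chi\mapsto\chi(x)$, $x\in U$. For a $\Gamma$-invariant σ-algebra $\mathcal A$, put
$$h_w(\mathcal A)=H(O_1^w\mid O_0^w\vee\mathcal A)<\infty .$$
Invariance and the chain rule give
$$H(O_i^w\mid O^w_{i-J}\vee\mathcal A)=Jh_w(\mathcal A). \tag{6.1}$$
Let $\gamma$ have infinite order, and let $h(\gamma\mid\mathcal A)$ be its Kolmogorov–Sinai entropy relative to $\mathcal A$.

**Step 1:** $h(\gamma\mid\mathcal A)\le\sum_ww(\gamma)^+h_w(\mathcal A)$.

Give $\Gamma\otimes\mathbb R$ a Euclidean norm. Define $j^\rho$ by $j^\rho_w=\lfloor\rho\|w\|\rfloor$, and let $\rho\to\infty$. Fix $w$, and let $j$ differ from $j^\rho$ by a fixed vector.

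Choose $\gamma_\rho\in\Gamma$ with $w(\gamma_\rho)=j_w$, at bounded distance from the point where $w$ attains its maximum on the ball of radius $\rho$. Distinct elements of $\mathcal N$ are not positive multiples of each other. So $j'=j-\mathbf w(\gamma_\rho)$ has $j'_w=0$, and all its other coordinates tend to $+\infty$.

Take a finite subgroup $U$ with $U+O_0^w=O_1^w$. For large $\rho$ we have $L(j'+1_w)=U+L(j')$, and the spaces $L(j')$ exhaust $O_0^w$. By invariance and martingale convergence,
$$H(L(j+1_w)\mid L(j)\vee\mathcal A)=H(U\mid L(j')\vee\mathcal A)\longrightarrow h_w(\mathcal A).$$
Passing from $j^\rho$ to $j^\rho+\mathbf w(\gamma)^+$ in unit steps gives
$$H(\gamma L(j^\rho)\mid L(j^\rho)\vee\mathcal A)\le\sum_ww(\gamma)^+h_w(\mathcal A)+o(1).$$
The left side bounds the relative entropy rate of the finite algebra $L(j^\rho)$. These algebras increase to the full σ-algebra, so Step 1 follows.

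**Step 2:** $h_w(\mathcal A)/l_w\le h(\gamma\mid\mathcal A)/\deg\gamma$ for every $w$.

Fix $j$ with $\deg j>2g-2+\deg\gamma$. By (R1) and induction on $N$,
$$U_N:=\sum_{i=0}^N\gamma^iL(j)=L(j+N\mathbf w(\gamma)^+).$$
At each stage the relevant minimum has degree $\deg j-\deg\gamma$.

Let $J=\lfloor N\deg\gamma/l_w\rfloor$. By (R2) and (6.1), $Jh_w(\mathcal A)\le H(U_N\mid\mathcal A)$. Divide by $N$ and let $N\to\infty$.

**Step 3: the Pinsker algebra.** Steps 1 and 2 show that $h(\gamma\mid\mathcal A)/\deg\gamma=\max_wh_w(\mathcal A)/l_w$. They also show that the maximum is attained at every $w$ with $w(\gamma)>0$. Every $w$ is positive on some $\gamma$. So there is a finite number $\theta(\mathcal A)$ with
$$h_w(\mathcal A)=\theta(\mathcal A)\,l_w,\qquad h(\gamma\mid\mathcal A)=\theta(\mathcal A)\deg\gamma$$
for all $w$ and all $\gamma$ of infinite order.

Let $\theta_0$ be the value for the trivial algebra. By the Abramov–Rokhlin formula, $\mathcal A$ lies in the Pinsker algebra of $\gamma$ exactly when $\theta(\mathcal A)=\theta_0$. This condition does not involve $\gamma$. The Pinsker algebras are themselves $\Gamma$-invariant, so they all equal one algebra $\Pi$.

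Fix $w$, and let $\mathcal T$ be the intersection of the σ-algebras $O_i^w$, $i\in\mathbb Z$. It is invariant, and conditioning on it does not change $h_w$. So $\mathcal T\subset\Pi$.

Conversely, (6.1) gives $H(O_i^w\mid O_0^w\vee\Pi)=H(O_i^w\mid O_0^w)$ for all $i>0$. Thus $O_i^w$ and $\Pi$ are conditionally independent over $O_0^w$. Letting $i\to\infty$ gives $\Pi\subset O_0^w$. By invariance, $\Pi=\mathcal T$.

**Step 4: the dichotomy.** Let $x\in O^w_n$, let $i<n$, and put $\phi(\chi)=\chi(x)$. Since $\Gamma$ has rank at least two, $\ker w$ contains an element $\gamma$ of infinite order. After replacing $\gamma$ by a power, it acts trivially on the finite group $O^w_n/O^w_i$.

Then $(\phi\circ\gamma)/\phi$ is $O_i^w$-measurable, and $\gamma$ preserves $O_i^w$. Therefore
$$F=\bar\phi\;\mathbb E[\phi\mid O_i^w]$$
is $\gamma$-invariant. It follows that $F$ is measurable for $\Pi$, and hence for $O_i^w$. So
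$$F=\mathbb E[F\mid O_i^w]=\big|\mathbb E[\phi\mid O_i^w]\big|^2=|F|^2 .$$
Hence $|\mathbb E[\phi\mid O_i^w]|\in\{0,1\}$. Let $i\to-\infty$ and use $\mathcal T=\Pi$. ∎

*Proof of Theorem B.* Extend $\hat\mu$ by zero from $M$ to $K$. The extension is positive definite and $\Gamma$-invariant. Fix $x\in M$.

Because Frobenius is a ring homomorphism, the functions
$$z\longmapsto\hat\mu\big(xz^{p^n}\big),\qquad z\in O,$$
are positive definite and $\Gamma$-invariant. Along a subsequence they converge pointwise to $\hat\nu$, for some $\Gamma$-invariant probability measure $\nu$ on $\widehat O$.

Since $t$ is mixing of all orders for $\mu$, for any $c_0,\dots,c_N\in\mathbb F_p$ we have
$$\hat\nu\Big(\sum_ic_it^i\Big)=\lim_n\hat\mu\Big(\sum_it^{ip^n}c_ix\Big)=\prod_i\hat\mu(c_ix).$$
So under $\nu$ the variables $\chi(t^i)$, $i\in\mathbb Z$, are independent and identically distributed, with mean $\hat\mu(x)$.

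A Bernoulli factor is independent of the Pinsker algebra. Hence
$$\mathbb E_\nu[\chi(1)\mid\Pi]=\hat\mu(x).$$
By Proposition 6.1, $|\hat\mu(x)|\in\{0,1\}$.

This holds for every $x\in M$. The set $H=\{x\in M:|\hat\mu(x)|=1\}$ is a $\Gamma$-invariant subgroup. The function $\hat\mu$ is a character on $H$ and vanishes off $H$. Thus $\mu$ is the Haar measure of a coset of $H^\perp$. ∎

*Proof of Corollary 2.* The ring $M=\mathbb F_p[u_1^{\pm1},u_2^{\pm1}]/(f)$ is a one-dimensional domain. Since the Newton polygon of $f$ is two-dimensional, $f$ divides no $u^n-1$ with $n\neq0$. So $\Gamma=\langle u_1,u_2\rangle\cong\mathbb Z^2$.

Non-zero ideals of $M$ have finite index, so proper closed invariant subgroups of $X_f$ are finite. The first assertion now follows from Theorem B, and the second from Theorem A. ∎
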